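# A short proof of Osada's criterion for the quasi-Gibbs property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osada proved that a limit of finite Gibbs point processes is quasi-Gibbs if the force exerted by the exterior particles satisfies a tightness condition. We give a one-page proof, under a weaker hypothesis. We take a joint limit in law of the exterior configuration and the field it generates. This represents the conditional laws of the limit process as mixtures of Gibbs densities, and the criterion follows by truncating the field. We also reprove Osada's criterion for logarithmic interactions, and we separate two published forms of the definition of a quasi-Gibbs measure.

## 1. Introduction

**Known results.** Osada introduced quasi-Gibbs measures in [O1] to construct diffusions of infinitely many particles with logarithmic interaction. Theorem 4.1 of [O1] is a criterion in terms of finite-particle approximations. The main theorem of [O2], Theorem 2.1, adds a linear counterterm to that criterion. Theorem 2.2 of [O2] specializes it to logarithmic interactions.

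To my knowledge, the original proof is the only proof of the general criterion. In [O2] it takes fifteen lemmas and a proposition. It conditions on the particles in an annulus, proves $L^1$-compactness of their densities through three further truncations, takes weak-* limits of conditional densities, and removes the annulus by martingale convergence.

Later work treats conditional laws under different hypotheses. Exact formulas are known for a class of determinantal processes [B], for $\mathrm{Sine}_\beta$ [DHLM] and for the planar Coulomb gas [L]. Gangopadhyay, Ghosh and Tan [GGT] transfer two-sided bounds to the limit, assuming that the good events of the finite systems approximate exterior events of the limit process. S. Osada [SO] obtains conditional densities and their Sobolev regularity from a logarithmic derivative.

**What is new.**

1. Section 3 proves the general criterion with a single passage to the limit, in a Laplace functional. It needs no annuli, no compactness of densities and no martingales. It uses a weaker hypothesis and gives an exact representation (Proposition 2).
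2. Section 4 deduces the logarithmic criterion in a few lines.
3. Section 5 resolves a discrepancy between two definitions. The original definition in [O1] uses increasing cut-off *measures*. These are what the proof in [O2] constructs (its Lemma 3.1) and what the construction of diffusions in [O1] needs. We prove the criterion in this sense. Definition 2.1 of [O2] asks, more narrowly, that the cut-offs be restrictions to *sets*. We show by an example that the general criterion is false under that reading, and we prove that the logarithmic criterion on $\mathbb C$ remains true.

Keeping the field as part of the limiting object is a familiar device, used for instance in the electric field processes of Leblé and Serfaty [LS]. The Taylor expansion in Section 4 is Osada's.

We use no result of [O1] or [O2]. Besides basic measure theory, we use the theorems of Arzelà–Ascoli, Prokhorov and Skorokhod, and one standard fact [K, Chapters 2 and 4]. The Laplace functionals $E e^{-\langle\phi,\xi\rangle}$, for continuous compactly supported $\phi\ge0$, determine the law of a point process, and their convergence to those of a point process implies convergence in law.

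## 2. Statement

Let $S\subset\mathbb R^d$ contain $0$ and be the closure of its interior. Locally finite configurations $\xi$ on $S$ form a Polish space in the vague topology. Let $\mu$ be a probability measure on this space. A *ball* is a set $B=\{x\in S:|x|<b\}$. It has nonempty interior. Given an increasing sequence of positive integers $b_r$, let $B_r$ be the ball of radius $b_r$.

Let $\Phi$ be a one-body potential, finite a.e., and let $\Psi$ be a symmetric pair potential. For $\mathbf x=(x_1,\dots,x_m)$ put
$$w(\mathbf x)=\exp\Big(-\sum_i\Phi(x_i)-\sum_{i<j}\Psi(x_i,x_j)\Big).$$
Points in a ball are always listed in uniformly random order.

Call a finite measure carried by $\{\xi(B)=m\}$ *comparable to $w$* if, for almost every exterior configuration $Y=\xi\setminus B$, the conditional law of the points in $B$ has a density between $c(Y)^{-1}w$ and $c(Y)w$, for some finite $c(Y)>0$.

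**Definition** ([O1, Definition 2.1]). The measure $\mu$ is *$(\Phi,\Psi)$-quasi-Gibbs* if, for some sequence $(b_r)$ and all $r,m\ge1$, the measure $\mu(\cdot\cap\{\xi(B_r)=m\})$ is the weak limit of an increasing sequence of measures comparable to $w$.

Here are the hypotheses of [O2]. We write $a_n$ and $a_{n,s}$ for the vectors called $\mathfrak m^n_\infty$ and $\mathfrak m^n_s$ there.

**(H.1)** $\mu$ has locally bounded correlation functions $\rho^j$ of all orders.

**(H.2)** There are probability measures $\mu^n$, carried by finite configurations, with the following properties.

- (a) Their correlation functions satisfy $\rho_n^j\to\rho^j$ a.e. On each ball, $\rho_n^j\le(cj^\delta)^j$, where $c$ and $\delta<1$ depend only on the ball.
- (b) $\mu^n$ is a canonical Gibbs measure for potentials $(\Phi^n,\Psi^n)$. That is, given $\xi(B)=m$ and $\xi\setminus B=Y$, the points in $B$ have density proportional to
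$$\exp\Big(-\sum_i\Phi^n(x_i)-\sum_{i<j}\Psi^n(x_i,x_j)-\sum_i\sum_{y\in Y}\Psi^n(x_i,y)\Big).$$
- (c) For some $a_n\in\mathbb R^d$, the functions $\Phi^n(x)-a_n\cdot x$ are uniformly bounded below and converge a.e. to $\Phi$.
- (d) The $\Psi^n$ are uniformly bounded below on bounded sets, and converge to $\Psi$ locally in $C^1$ off the diagonal.

Call a sequence of functions $L_n$ of the configuration *tight* if
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mu^n(|L_n|>k)=0.$$
We use the same word when $L_n$ does not depend on $n$. Write $\operatorname{Lip}_B$ for the Lipschitz constant in $x\in B$.

**(H.3)** There are vectors $a_{n,s}$, with $\lim_s a_{n,s}=a_n$ for each $n$ and $\sup_n|a_{n,s}|<\infty$ for each $s$, such that for each $r$ the following function is tight:
$$L_r(\xi)=\sup_{p\ge1}\,\sup_{s>r}\ \operatorname{Lip}_{B_r}\Big(\sum_{y\in\xi\cap(B_s\setminus B_r)}\Psi^p(x,y)+(a_{p,r}-a_{p,s})\cdot x\Big).$$

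Our weaker hypothesis concerns only the total external field in a ball $B$,
$$h_n(x)=a_n\cdot x+\sum_{y\in\xi\setminus B}\big(\Psi^n(x,y)-\Psi^n(0,y)\big).$$

**(T)** The sequence $\operatorname{Lip}_B h_n$ is tight.

**Theorem 1.** *Assume (H.1) and (H.2). If (H.3) holds, or more generally if (T) holds for every $B_r$, then $\mu$ is $(\Phi,\Psi)$-quasi-Gibbs.*

## 3. Proof of Theorem 1

Since correlation functions exist, configurations are almost surely simple and avoid any given Lebesgue null set.

We first recall why
$$\mu^n(F)\to\mu(F)\tag{1}$$
for every bounded Borel function $F$ that depends only on the points in a ball $D$. Assume $|F|\le1$. Möbius inversion gives $F(\xi)=\sum_{\eta\subset\xi\cap D}\hat F(\eta)$, where $\hat F(\eta)=\sum_{\zeta\subset\eta}(-1)^{|\eta\setminus\zeta|}F(\zeta)$ has modulus at most $2^{|\eta|}$. Hence
$$|\mu^n(F)-\mu(F)|\le\sum_{j\ge1}\frac{2^j}{j!}\int_{D^j}|\rho_n^j-\rho^j|.$$
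This tends to $0$ by (a) and dominated convergence, because $\delta<1$.

Fix a ball $B$ and $m\ge1$ with $\mu(\xi(B)=m)>0$. For $g\in C(\overline B)$, write $\|g\|$ for the supremum norm, and put
$$g(\mathbf x)=\sum_{i=1}^m g(x_i),\qquad Z(g)=\int_{B^m}w(\mathbf x)e^{-g(\mathbf x)}\,d\mathbf x.$$

**Proposition 2.** *Assume (H.1), (H.2) and (T) for $B$. A configuration with law $\mu(\cdot\mid\xi(B)=m)$ can be coupled with a random $h\in C(\overline B)$ so that, given $h$ and the exterior configuration $Y$, the points in $B$ have density $we^{-h}/Z(h)$.*

*Proof.* Define $w_n$ and $Z_n$ like $w$ and $Z$, using the potentials $\Phi^n(x)-a_n\cdot x$ and $\Psi^n$. By (c) and (d), $w_n\to w$ boundedly a.e. on $B^m$, and $w>0$ a.e. Therefore
$$\|g_n-g\|\to0\quad\Longrightarrow\quad Z_n(g_n)\to Z(g)\in(0,\infty).\tag{2}$$

By (1), $\mu^n(\xi(B)=m)$ has a positive limit. For large $n$, sample $\xi$ from $\mu^n(\cdot\mid\xi(B)=m)$ and let $Y_n=\xi\setminus B$. Almost surely no point has modulus $b$, so $h_n\in C(\overline B)$. By (b), given $Y_n$, the points in $B$ have density $w_ne^{-h_n}/Z_n(h_n)$. So for every continuous compactly supported $\phi\ge0$,
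$$\mu^n\big(e^{-\langle\phi,\xi\rangle}\,\big|\,\xi(B)=m\big)=E\left[e^{-\langle\phi,Y_n\rangle}\frac{Z_n(h_n+\phi)}{Z_n(h_n)}\right].\tag{3}$$

By (1), $Y_n$ converges in law to the exterior configuration under $\mu(\cdot\mid\xi(B)=m)$. By (T), the laws of $h_n$ are tight on $C(\overline B)$, since the sets $\{g:g(0)=0,\ \operatorname{Lip}_B g\le k\}$ are compact. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and assume that $(Y_n,h_n)\to(Y,h)$ almost surely.

Let $n\to\infty$ in (3). On the left use (1). On the right use (2) and the fact that the integrand lies in $[0,1]$. We obtain
$$\mu\big(e^{-\langle\phi,\xi\rangle}\,\big|\,\xi(B)=m\big)=E\left[e^{-\langle\phi,Y\rangle}\frac{Z(h+\phi)}{Z(h)}\right].$$
The right side is the Laplace functional of $Y$ together with $m$ points drawn in $B$ with density $we^{-h}/Z(h)$. ∎

**(T) implies the quasi-Gibbs property.** Let $B=B_r$. If $\mu(\xi(B)=m)=0$, take the zero measures. Otherwise use the coupling of Proposition 2 to define
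$$\nu_k(A)=\mu(\xi(B)=m)\;P\big(\xi\in A,\ \|h\|\le k\big).$$
These measures increase to $\mu(\cdot\cap\{\xi(B)=m\})$, and converge to it in total variation. Under $\nu_k$, the conditional density of the points in $B$ given $Y$ is
$$w(\mathbf x)\,E\left[\frac{e^{-h(\mathbf x)}}{Z(h)}\ \middle|\ Y,\ \|h\|\le k\right].$$
It lies between $e^{-2mk}w/Z(0)$ and $e^{2mk}w/Z(0)$. So $\nu_k$ is comparable to $w$.

**(H.3) implies (T).** Let $B=B_r$ and $U_p(x)=h_p(x)-a_p\cdot x$. For finite $\xi$, letting $s\to\infty$ in the definition of $L_r$ gives
$$\operatorname{Lip}_B\big(U_p(x)+(a_{p,r}-a_p)\cdot x\big)\le L_r(\xi)\qquad\text{for all }p.\tag{4}$$
By (H.3), some finite $\xi$ has $L_r(\xi)<\infty$. For this $\xi$, we have $U_p(0)=0$, and $U_p(x)$ converges for each $x\in B$ by (d). So (4) shows that $a_p\cdot x$ is bounded in $p$ for each $x\in B$. Since $B$ spans $\mathbb R^d$, the sequence $(a_p)$ is bounded. Now (4) gives, for every finite $\xi$,
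$$\operatorname{Lip}_B h_n\le L_r+|a_{n,r}|+2|a_n|,$$
and the right side is tight. This proves Theorem 1. ∎

**Remark.** The last step shows that (H.3), as printed, forces $(a_n)$ to be bounded. At the soft edge, the intended application, $a_n$ has order $n^{1/3}$. To allow this, one should take $p=n$ in $L_r$ and reverse the sign of the counterterm, making it $(a_{n,s}-a_{n,r})\cdot x$. Letting $s\to\infty$ then gives $\operatorname{Lip}_{B_r}h_n\le L_r+|a_{n,r}|$ directly. So Theorem 1 covers this version too, with $(a_n)$ unbounded.

## 4. Logarithmic interaction

Let $S=\mathbb R$ or $\mathbb C$, and let $\Psi^n(x,y)=\Psi(x,y)=-\beta\log|x-y|$. Put
$$\sigma_{\ell,s}=\beta\sum_{y\in\xi,\ |y|\ge s}y^{-\ell}.$$

**(L)** There is an integer $q\ge2$ such that
$$\sup_n\int_{|y|\ge1}|y|^{-q}\rho_n^1(y)\,dy<\infty,\tag{5}$$
and such that, for all large integers $s$, the variables $\sigma_{1,s}+\bar a_n$ and $\sigma_{\ell,s}$ $(2\le\ell<q)$ are tight.

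Hypothesis (H.4) of [O2] implies (L). Indeed, (H.4) includes (5) and the condition
$$\lim_{s\to\infty}\sup_n\ \mu^n\Big(\sup_p\big|\sigma_{\ell,s}+1_{\{\ell=1\}}(\bar a_{p,s}-\bar a_p)\big|\Big)=0\qquad(1\le\ell<q),$$
where the vectors $a_{p,s}$ are bounded in $p$, as in (H.3). Finiteness of the inner supremum makes $(a_p)$ bounded, and Markov's inequality then gives (L). The version of (H.4) modified as in the Remark also gives (L), by Markov's inequality. So the next theorem contains the logarithmic criterion of [O2].

**Theorem 3.** *Under (H.1), (H.2) and (L), condition (T) holds for every ball. Hence $\mu$ is $(\Phi,\Psi)$-quasi-Gibbs.*

*Proof.* Take a large integer $s\ge2b$ and put
$$T_s(x;\xi)=-\beta\sum_{y\in\xi,\ b\le|y|<s}\log|1-x/y|.$$
Expanding the logarithm for $|y|\ge s$ gives
$$h_n(x)=T_s(x;\xi)+\operatorname{Re}\Big(\bar a_nx+\sum_{\ell\ge1}\sigma_{\ell,s}\frac{x^\ell}{\ell}\Big).\tag{6}$$
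The variable $\operatorname{Lip}_BT_s$ depends only on the points in a fixed ball and is finite $\mu$-a.s., so it is tight by (1). The terms of degree less than $q$ have tight coefficients by (L). The rest of the series has Lipschitz constant at most $2|\beta|b^{q-1}\sum_{|y|\ge s}|y|^{-q}$, whose mean is bounded by (5). ∎

## 5. Cut-off by sets

This section is not needed for Theorems 1 and 3. Say that $\mu$ has the *set form* of the quasi-Gibbs property if the increasing measures in the definition can be taken to be restrictions of $\mu$ to increasing Borel sets. This is the wording of [O2, Definition 2.1].

### 5.1 The set form fails in general

In Proposition 2, the field $h$ need not be a function of $Y$. Particles that escape to infinity can leave a random field behind, and a mixture of bounded densities can be unbounded.

**Proposition 4.** *Hypotheses (H.1)–(H.3) do not imply the set form.*

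*Proof.* Let $S=[0,\infty)$, $\Psi=0$ and $e^{-\Phi(x)}=xe^{-x}$. Let $\mu$ be the law of a single particle with density $2e^{-2x}$.

Suppose that a nonzero restriction of $\mu$ to a subset of $\{\xi(B)=1\}$ is comparable to $w$. The exterior is empty, so the conditional density is proportional to $1_A(x)e^{-2x}$ for some $A\subset B$. The lower bound forces $A=B$ up to a null set. The upper bound then fails near $0$, because $w(x)=xe^{-x}$. So the set form fails for every choice of radii.

We now construct the approximations, with all $a_n$ and $a_{n,s}$ equal to zero. For $n\ge2$ let $I_n=[n^2+1,n^2+n]$. Choose a smooth $\chi_n$ with $1_{I_n}\le\chi_n\le1_{(n^2,(n+1)^2)}$. Choose a smooth bounded $\theta_n$ with $0\le\theta_n'\le1$ and $\theta_n(x)=x$ on $[0,n^2]$. Put
$$u_n(x,y)=\chi_n(y)\big((y-n^2)\theta_n(x)-n\big),\qquad\Psi^n(x,y)=u_n(x,y)+u_n(y,x).$$
Let $\Phi^n=0$ on $I_n$ and $\Phi^n=\Phi$ elsewhere. Let $\mu^n$ be the law of two particles with density proportional to
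$$W_n(x,y)=e^{-\Phi^n(x)-\Phi^n(y)-\Psi^n(x,y)}.$$
We have $\Phi^n\ge0$ and $\Psi^n\ge-2n$, and these potentials agree with $\Phi$ and $\Psi$ on $[0,n^2]$. So (b), (c) and (d) hold.

For $x\le n^2$ and $1\le t\le n$,
$$W_n(x,n^2+t)=e^n\,xe^{-(1+t)x}.$$
This rectangle and its mirror image have total $W_n$-mass $(1+o(1))e^n$. The squares $[0,n^2]^2$ and $I_n^2$ have mass at most $1$ and $n^2$ respectively, since $\Psi^n\ge0$ on them. The rest has mass at most $2ne^{2n}\int_{n^2}^\infty ye^{-y}dy=o(1)$. Thus, with probability tending to one, the particles are at $x$ and $n^2+t$ with $(x,t)$ in the rectangle, and $(x,t)$ converges in law. The same estimates give, uniformly on $[0,n^2]$,
$$\rho_n^1(x)=(2+o(1))\big(e^{-2x}-e^{-(n+1)x}\big)+O(e^{-n}),\qquad\rho_n^2=O(e^{-n}).$$
Each $\rho_n^1$ and $\rho_n^2$ is bounded, and the higher correlation functions vanish. So (H.1) and (a) hold.

Finally, take $b_r=r$. The Lipschitz constant of $x\mapsto u_p(x,y)$ is at most $y-\lfloor\sqrt y\rfloor^2$. The function $x\mapsto u_p(y,x)$ vanishes on $B_r$ unless $p^2<r$. Since each $\theta_p$ is bounded, its Lipschitz constant on $B_r$ is at most some $C_r$, uniformly in $p$ and $y$. On the event above, therefore, $L_r\le x+t+2C_r$. This proves (H.3). ∎

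### 5.2 The set form holds for logarithmic interaction

**Theorem 5.** *In Theorem 3, suppose that $S=\mathbb C$, or that $S=\mathbb R$ and $\mu$-a.e. configuration is infinite. Then $\mu(\cdot\cap\{\xi(B)=m\})$ is itself comparable to $w$, for every ball $B$ and every $m\ge1$. In particular the set form holds, with no cut-off at all.*

*Proof.* By Proposition 2, the conditional density given $Y$ is $w(\mathbf x)f(\mathbf x,Y)$, where
$$f(\mathbf x,Y)=E\big[e^{-h(\mathbf x)}/Z(h)\,\big|\,Y\big]\ \ge\ E\big[e^{-2m\|h\|}\,\big|\,Y\big]/Z(0)>0.$$
Here we use a fixed regular conditional law of $h$ given $Y$. Only an upper bound is missing.

*Step 1: the distance from $h$ to the polynomials is a function of $Y$.* Let $V\subset C(\overline B)$ be the finite-dimensional space of functions $\operatorname{Re}P$, where $P$ is a complex polynomial of degree at most $q$ with $P(0)=0$. By (6), for $s\ge2b$,
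$$\operatorname{dist}\big(h_n-T_s(\cdot\,;Y_n),V\big)\le\frac{2|\beta|b^{q+1}}{s}\sum_{y\in Y_n,\ |y|\ge s}|y|^{-q}.$$
By (5), the right side has mean at most $C/s$ for large $n$. In the coupling of Proposition 2, $T_s(\cdot\,;Y_n)\to T_s(\cdot\,;Y)$ uniformly, because $Y$ almost surely has no point of modulus $b$ or $s$. Fatou's lemma gives
$$E\big|\operatorname{dist}(h,V)-\operatorname{dist}(T_s(\cdot\,;Y),V)\big|\le C/s.$$
Letting $s\to\infty$ shows that $\operatorname{dist}(h,V)=\Delta(Y)$ almost surely, for a finite measurable function $\Delta$.

*Step 2: a bound on suitable compact sets.* Call a compact set $K\subset B^m$ *admissible* if $u(\mathbf x)>m\inf_Bu$ for all $\mathbf x\in K$ and all nonzero $u\in V$. For such $u$ and $\mathbf x$, the integral of $w$ over
$$\{\mathbf x'\in B^m:u(\mathbf x')<u(\mathbf x)\}$$
is positive. It is lower semicontinuous in $(u,\mathbf x)$ by Fatou's lemma, and is unchanged when $u$ is multiplied by a positive number. By compactness of $K$ and of the unit sphere of $V$, it is at least some $\varepsilon_K>0$. Hence $Z(u)\ge\varepsilon_Ke^{-u(\mathbf x)}$ for all $u\in V$ and $\mathbf x\in K$. Taking $u$ nearest to $h$ gives
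$$\sup_{\mathbf x\in K}f(\mathbf x,Y)\le e^{2m\Delta(Y)}/\varepsilon_K.$$
The exceptional null set of $Y$ does not depend on $K$.

*Step 3: passing to a smaller ball.* We prove the theorem for a ball $B'$ containing $m'\ge1$ points. Condition on the configuration outside $B'$. Take a larger ball $B$ of integer radius. Let $\mathbf z$ be the points in $B\setminus B'$, let $m=m'+|\mathbf z|$, and let $Y$ be the configuration outside $B$. There are only countably many pairs $(B,m)$, so we may choose $B$ according to the configuration outside $B'$.

Consider $K=(\overline{B'})^{m'}\times\{\mathbf z\}$. If $S=\mathbb C$, it is admissible because a nonconstant harmonic function has no interior minimum. If $S=\mathbb R$, choose $B$ so that $|\mathbf z|\ge q$. Then $K$ is admissible because a nonzero $u\in V$ has at most $q-1$ critical points.

The conditional density of the points in $B'$ is proportional to
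$$w(\mathbf x)\,\prod_{i,j}|x_i-z_j|^\beta\,f\big((\mathbf x,\mathbf z),Y\big).$$
Almost surely no $z_j$ lies in $\overline{B'}$, so the product is bounded above and away from zero. The same holds for the last factor, by Step 2 and the lower bound on $f$. ∎

Thus Theorem 2.2 of [O2], stated there for $S=\mathbb C$, holds under either definition. For $S=\mathbb R$, when finite configurations have positive probability, we claim only the conclusion of Theorem 3.

## References

[B] A. I. Bufetov, *Conditional measures of determinantal point processes*, arXiv:1605.01400.

[DHLM] D. Dereudre, A. Hardy, T. Leblé and M. Maïda, *DLR equations and rigidity for the Sine-beta process*, arXiv:1809.03989.

[GGT] U. Gangopadhyay, S. Ghosh and K. A. Tan, *Approximate Gibbsian structure in strongly correlated point fields and generalized Gaussian zero ensembles*, arXiv:2211.01940.

[K] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

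[L] T. Leblé, *DLR equations, number-rigidity and translation-invariance for infinite-volume limit points of the 2DOCP*, arXiv:2410.04958.

[LS] T. Leblé and S. Serfaty, *Large deviation principle for empirical fields of Log and Riesz gases*, Invent. Math. 210 (2017), 645–757.

[O1] H. Osada, *Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials*, Ann. Probab. 41 (2013), 1–49; arXiv:0902.3561.

[O2] H. Osada, *Interacting Brownian motions in infinite dimensions with logarithmic interaction potentials II: Airy random point field*, Stochastic Process. Appl. 123 (2013), 813–838. Statements and numbering are quoted from arXiv:1209.0609.

[SO] S. Osada, *Logarithmic derivatives, conditional densities, and fully labeled ISDEs*, arXiv:2612.04987.
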